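\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{obs}[teor]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title[The Grad--Rubin problem with large data in general domains]{Solvability of the MHS equations with large Grad--Rubin data in general planar and toroidal domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the magnetohydrostatic equations with Grad--Rubin boundary conditions have a classical solution in every smooth doubly connected planar domain, for boundary data of any size. No reference field, no smallness of the current and no condition on a linearized operator are required. The same holds in three dimensions for axisymmetric data in toroidal shells of arbitrary cross section. The solutions may contain magnetic islands. An example shows that in general domains this cannot be avoided, and that there can be infinitely many smooth solutions.
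\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A perfectly conducting plasma is at rest when its pressure balances the Lorentz force. The magnetic field $B$ and the pressure $p$ then obey the equations of magnetohydrostatics (MHS), a basic model in solar physics and in plasma confinement. Grad and Rubin \cite{GR} proposed several boundary value problems for these equations in domains crossed by the field lines. We study the following one:
\begin{equation}\label{mhs}
\left\{\begin{array}{ll}
(\nabla\times B)\times B=\nabla p,\quad \nabla\cdot B=0&\text{in }\Omega,\\
B\cdot n=f&\text{on }\partial\Omega=\Gamma_-\cup\Gamma_+,\\
B_\tau=g&\text{on }\Gamma_-.
\end{array}\right.
\end{equation}
Here $n$ is the outer normal, $B_\tau$ is the tangential part of $B$, and the field enters through $\Gamma_-$. If $B$ is read as a velocity and $-p-|B|^2/2$ as a pressure, \eqref{mhs} is the steady Euler system with the whole velocity given at the inlet.

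When the pressure or the current is prescribed on $\Gamma_-$ instead of $B_\tau$, it can be carried into the domain along the field lines. This underlies the method of Alber \cite{Al}. In the plane it leads to a semilinear equation with a known nonlinearity, which can be solved for large data; see Yang \cite{Ya}. In \eqref{mhs} the current on $\Gamma_-$ is an unknown. This problem was solved near a uniform field in periodic slabs in \cite{AV} for two dimensions and in \cite{ASV} for three.

General domains were treated by S\'anchez-Sim\'on del Pino and Vel\'azquez \cite{SV}, whose work is our starting point. Their Theorem 1.1 gives a locally unique $C^{2,\alpha}$ solution under four hypotheses: an equilibrium $B_0$ without zeros is known, its current is small, a certain linear operator $A[B_0]$ is injective, and the data are close to those of $B_0$. In the plane a further nondegeneracy condition is needed. They verify these conditions for radial fields between concentric circles or spheres, and in nearby domains. More recently, perturbations of a dipole in an exterior domain were studied in \cite{SV2}, and a rigidity theorem in exterior domains was proved in \cite{ASV2}. All these existence results for \eqref{mhs} are perturbative.

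\subsection{Main ideas and techniques}

We remove all four hypotheses from the existence statement in the plane. Throughout, $k\ge2$, $\alpha\in(0,1)$, and
\begin{equation}\label{signs}
f<0\ \text{ on }\Gamma_-,\qquad f\ge0\ \text{ on }\Gamma_+,\qquad \int_{\partial\Omega}f=0 .
\end{equation}

\begin{teor}\label{T1}
Let $\Omega\subset\R^2$ be any bounded domain whose boundary consists of two smooth closed curves $\Gamma_-$ and $\Gamma_+$. For every $f\in C^{k,\alpha}(\partial\Omega)$ satisfying \eqref{signs} and every tangential $g\in C^{k,\alpha}(\Gamma_-)$, problem \eqref{mhs} has a solution with $B,p\in C^{k,\alpha}(\overline\Omega)$. If the data are smooth, there is a smooth solution.
\end{teor}

\begin{teor}\label{T2}
The same conclusions hold in any toroidal shell of $\R^3$ obtained by rotating such a planar domain about an axis that does not meet its closure, for all axisymmetric $f,g\in C^{k,\alpha}$ satisfying \eqref{signs}. The toroidal component of $g$ is arbitrary.
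\end{teor}

The solutions of \cite{SV} have no zeros and are locally unique. For large data in general domains, one can neither exclude zeros nor expect a unique solution.

\begin{teor}\label{T3}
There are a domain as in Theorem \ref{T1} and smooth data satisfying \eqref{signs}, with $f>0$ on $\Gamma_+$, such that:
\begin{enumerate}
\item every solution of class $C^2(\overline\Omega)$ has a magnetic island, and in particular $B$ vanishes somewhere;
\item there are infinitely many smooth solutions $B$.
\end{enumerate}
\end{teor}

\begin{obs}
The injectivity of $A[B_0]$ is a true restriction. It fails for some potential fields in circular annuli (Section \ref{s:kernel}). On the other hand, we do not claim that our solutions are close to a given $B_0$. In three dimensions we do not treat large data without symmetry, nor shells that meet the axis.
\end{obs}

In the plane, a flux function $\psi$ of $B$ solves $\Delta\psi=F(\psi)$ on the field lines that come from $\Gamma_-$. The function $F$ is unknown, and in exchange both Cauchy data of $\psi$ are given on $\Gamma_-$. The proof has two parts.

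The first is a bound on $F$ for all solutions without islands. Let $P=-p-|B|^2/2$ and let $\theta$ be the angle of $\nabla\psi$. Then $\nabla^\perp P=|B|^2\nabla\theta$, so $\theta$ has bounded variation along most level curves of $P$. If the pressure has a large oscillation $M$, the momentum flux across such a curve is only $O(\sqrt M)$. This is too small to balance the torque of the pressure on the region between two neighbouring level curves.

By Theorem \ref{T3}, the class of smooth solutions without islands can be empty. The second part therefore uses the fact that the current inside an island is not determined by the boundary data. We add a current that is supported in the islands and opposes their growth. It preserves the MHS equations exactly, and it keeps the solutions close enough to the island-free class for a degree argument to work.

Several ingredients come from earlier work. The elliptic equation for the angle of a steady flow was exploited by Hamel and Nadirashvili \cite{HN}, and the energy $\int|B|^2|\nabla\theta|^2$ by Gui, Xie and Xu \cite{GXX}. The use of level curves of a pressure, with the Morse--Sard theorem and the coarea formula, is in the spirit of Korobkov, Pileckas and Russo \cite{KPR}. Recovering the current at the inlet from an auxiliary elliptic problem is close to Kazhikhov's treatment of the time dependent problem \cite[Chapter 4]{AKM}. The example in Theorem \ref{T3} was suggested by Fraenkel's corner eddies \cite{Fr}.

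\subsection{General assumptions}

We write $\T=\R/\mathbb Z$ and $(a_1,a_2)^\perp=(-a_2,a_1)$. A \emph{flat annulus} is a cylinder $\overline\Omega=\T\times[0,\ell]$, with oriented coordinates $y=(y_1,y_2)$ and a smooth metric of zero curvature. Its boundary curves are $\Gamma_-=\{y_2=0\}$ and $\Gamma_+=\{y_2=\ell\}$. Every domain in Theorem \ref{T1} is of this form, whichever curve is $\Gamma_-$. Flat annuli that are not planar will appear in a homotopy.

On the covering strip $\Sigma=\R\times[0,\ell]$ we fix an orientation preserving local isometry $z:\Sigma\to\R^2$, and use it to regard tangent vectors as vectors of $\R^2$. Gradients, divergences and integrals refer to the metric, while $\partial_1,\partial_2$ are coordinate derivatives. The tangent $\tau=n^\perp$ points towards increasing $y_1$ on $\Gamma_-$ and decreasing $y_1$ on $\Gamma_+$. We denote by $\theta_0$ a smooth angle of $\nabla y_1$ on $\Sigma$; its gradient is periodic. Finally $m=2/(1-\alpha)$, so that $W^{2,m}\subset C^{1,\alpha}$.

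\subsection{Plan of the paper}

Section \ref{s:main} states the two results on a scalar problem from which everything follows. Section \ref{s:aux} contains auxiliary lemmas. The a priori estimate is proved in Section \ref{s:apriori} and the existence theorem in Section \ref{s:fixed}. Sections \ref{s:2D} and \ref{s:3D} deal with the planar and the toroidal case.

\section{Main result and outline of the proof}\label{s:main}

\subsection{The equation for the flux function}

Let $\Omega$ be a flat annulus. The data are a smooth weight $\rho>0$ on $\overline\Omega$ and scalar functions $f\in C^{k,\alpha}(\partial\Omega)$, $g\in C^{k,\alpha}(\Gamma_-)$, $I\in C^{k,\alpha}(\T)$, with
\begin{equation}\label{data}
f<0\text{ on }\Gamma_-,\qquad f\ge0\text{ on }\Gamma_+,\qquad \int_{\Gamma_+}\rho f=-\int_{\Gamma_-}\rho f=1 .
\end{equation}
The planar problem has $\rho=1$ and $I=0$. In the toroidal one, $\rho$ is the distance to the axis and $I/\rho$ is the toroidal field.

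A \emph{flux function} is a continuous function $\psi$ on $\Sigma$ such that $\psi-y_1$ is $1$-periodic in $y_1$. Define $h_\pm(y_1)$ on the two boundary lines by $\partial_\tau h_\pm=-\rho f$ and $h_\pm(0)=0$. Then $h_-'>0$ and $h_+'\ge0$. We look for a flux function $\psi$ and a function $p$ on $\overline\Omega$ such that
\begin{gather}
\J[\psi]\,\nabla\psi=-\nabla p,\qquad\text{where}\quad \J[\psi]:=\rho^{-1}\dv(\rho^{-1}\nabla\psi)+\rho^{-2}(II')(\psi),\label{eq}\\
\psi=h_-\ \text{ and }\ \partial_n\psi=\rho g\ \text{ on }\Gamma_-,\qquad \psi-h_+\text{ is constant on }\Gamma_+ .\label{bc}
\end{gather}
We always use the notation
\[
W=\rho^{-1}\nabla\psi,\qquad b=W^\perp,\qquad q=|b|,\qquad Z=\{\nabla\psi=0\}.
\]
Conditions \eqref{bc} say that $b\cdot n=f$ on $\partial\Omega$ and $b\cdot\tau=g$ on $\Gamma_-$.

\subsection{Islands and precise statements}

\begin{defi}
Each of the sets $\{\psi<t\}$ and $\{\psi>t\}$ has exactly one unbounded component in $\Sigma$. The other components are called \emph{islands}. We put
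\[
\psi^\uparrow(y)=\inf_\gamma\sup_{\gamma}\psi,\qquad \psi^\downarrow(y)=\sup_{\gamma'}\inf_{\gamma'}\psi,\qquad D^+=\psi^\uparrow-\psi,\qquad D^-=\psi-\psi^\downarrow .
\]
Here $\gamma$ and $\gamma'$ run over the paths in $\Sigma$ from $y$ to $y_1=-\infty$ and to $y_1=+\infty$, respectively.
\end{defi}

Thus $\psi^\uparrow$ is obtained by filling the pits of the graph of $\psi$, and $\psi^\downarrow$ by cutting off its peaks. The \emph{depths} $D^\pm$ are nonnegative and periodic. Both vanish identically if and only if there are no islands.

\begin{defi}\label{d:free}
An \emph{island-free solution} is a pair $(\psi,F)$ such that $\psi-y_1\in W^{2,m}(\Omega)$, $F\in C^{0,\alpha}(\T)$ has mean zero, $\psi$ satisfies \eqref{bc} and has no islands, and $\J[\psi]=F(\psi)$ in $\Omega\setminus Z$.
\end{defi}

The set $Z$ may have interior points. If $H'=F$, an island-free solution satisfies \eqref{eq} almost everywhere with $p=-H(\psi)$.

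\begin{teor}\label{apriori}
Every island-free solution satisfies $\|F\|_{C^{0,\alpha}}\le C_*$. The constant depends only on $\alpha$, on smooth bounds for the metric and its inverse in a fixed collar $\{y_2\le\ell_0\}$, and on upper bounds for
\[
\|f\|_{C^{1,\alpha}(\Gamma_-)},\quad \|1/f\|_{L^\infty(\Gamma_-)},\quad \|g\|_{C^{1,\alpha}},\quad \|I\|_{C^{1,\alpha}},\quad \|\log\rho\|_{C^2},\quad |\Omega|,\quad \|\nabla\theta_0\|_{L^2(\Omega)} .
\]
\end{teor}

\begin{teor}\label{exist}
For all data satisfying \eqref{data} there are $C,\eps_0>0$ with the following property. For each $\eps\in(0,\eps_0)$, problem \eqref{eq}--\eqref{bc} has a solution $(\psi,p)\in C^{k+1,\alpha}\times C^{k,\alpha}$ with
\[
D^\pm\le\eps,\qquad \|\J[\psi]\|_{L^\infty}+\|\psi-y_1\|_{W^{2,m}}\le C .
\]
It is smooth if the data are smooth. Moreover, there exists an island-free solution.
\end{teor}

To prove Theorem \ref{exist} we solve
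\begin{equation}\label{pen}
\J[\psi]=F(\psi)-\Lambda\,\beta(D^+/\eps)+\Lambda\,\beta(D^-/\eps),\qquad \Lambda=1+\|F\|_\infty+\|\rho^{-2}\|_\infty\|II'\|_\infty ,
\end{equation}
together with \eqref{bc}, for the pair $(\psi,F)$. Here $\beta$ is smooth and nondecreasing, with $\beta=0$ on $(-\infty,\frac12]$ and $\beta=1$ on $[1,\infty)$. The right hand side of \eqref{pen} is locally a function of $\psi$, so \eqref{eq} holds. We write this problem as a fixed point equation for a compact map. As $\eps\to0$, bounded families of fixed points converge to island-free solutions. Theorem \ref{apriori} then shows that the degree on a large ball is unchanged when the domain is deformed into a straight cylinder, where it equals one.

\section{Some auxiliary results}\label{s:aux}

\subsection{Depth of the islands}

\begin{lema}\label{depth}
Let $\psi,\tilde\psi$ be flux functions.
\begin{enumerate}
\item[(a)] $\|D^\pm[\psi]-D^\pm[\tilde\psi]\|_\infty\le2\|\psi-\tilde\psi\|_\infty$.
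\item[(b)] $D^\pm=0$ on every line $\{y_2=\mathrm{const}\}$ along which $\psi$ is nondecreasing.
\item[(c)] If $\psi<\psi^\uparrow(y)$ on a compact path through $y$, then $\psi^\uparrow$ is constant on that path. The same holds for $\psi^\downarrow$ if $\psi>\psi^\downarrow(y)$ on the path. In particular $D^\pm\pm\psi$ is locally constant on $\{D^\pm>0\}$.
\item[(d)] If $\psi$ is Lipschitz, so are $D^\pm$, with at most twice its constant in the coordinates $y$.
\end{enumerate}
\end{lema}

\begin{proof}
Parts (a) and (b) are immediate from the definition. If a path $\gamma$ contains $y$ and $y'$, concatenation gives
\[
\psi^\uparrow(y')\le\max\{\psi^\uparrow(y),\max\nolimits_\gamma\psi\}.
\]
Applying this in both directions proves (c), and applying it to segments proves (d). The function $\psi^\downarrow$ is treated in the same way.
\end{proof}

\subsection{The angle of the field}

The next lemma is the only place where the absence of islands enters the a priori estimate. It makes no assumption on the structure of $Z$.

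\begin{lema}\label{angle}
Let $\psi\in C^1(\Sigma)$ be a flux function without islands, nondecreasing along both boundary lines. There is a continuous function $\sigma$ on $\overline\Omega\setminus Z$ such that $\theta=\theta_0+\sigma$ is an angle of $\nabla\psi$, and $|\sigma|<\pi$ on $\partial\Omega\setminus Z$.
\end{lema}

\begin{proof}
We first use the Euclidean structure of the strip and work with secants. The set $\mathcal W_t=\{\psi<t\}\times\{\psi>t\}$ is path connected. A loop in one factor has winding number zero around each point of the other, because the other factor is connected and unbounded. Every loop in a product is homotopic to a concatenation of loops in the factors. Hence $\arg(y'-y)$ has a continuous branch on $\mathcal W_t$.

We normalize this branch to lie in $(-\frac\pi2,\frac\pi2)$ when $y_1$ is very negative and $y_1'$ is very positive. For $s<t$, the set $\mathcal W_s\cap\mathcal W_t=\{\psi<s\}\times\{\psi>t\}$ is connected and contains such pairs. So the branches define a single continuous function $A(y,y')$ on $\{\psi(y)<\psi(y')\}$. It is invariant when both points are shifted by one period.

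Now confine one of the two points to a boundary line. The corresponding pairs in $\mathcal W_t$ still form a connected set, since $\psi$ is monotone on that line. For these pairs $y'-y$ stays in the closed upper half plane, or stays in the closed lower one. Therefore $|A|\le\pi$ on them.

Let $y\notin Z$ and $v=(\partial_1\psi,\partial_2\psi)(y)$. For small $\delta>0$ at least one of the points $y\pm\delta v$ lies in $\Sigma$. Define $\sigma_0(y)$ as $A(y,y+\delta v)$ or $A(y-\delta v,y)$. By sliding and shrinking the segment, one sees that the value depends neither on this choice nor on $\delta$. Since $\delta$ can be taken locally uniform, $\sigma_0$ is a continuous periodic branch of $\arg v$. On the boundary $|\sigma_0|\le\pi$ and $\partial_1\psi\ge0$, so $|\sigma_0|\le\pi/2$.

Finally, the linear map $v\mapsto v_1\nabla y_1+v_2\nabla y_2$ preserves orientation. If angles in its target are measured from $\nabla y_1$, it acts on angles by an increasing homeomorphism of $\R$ that fixes the multiples of $\pi$ and depends continuously on $y$. We take for $\sigma$ the image of $\sigma_0$.
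\end{proof}

\subsection{The system for the pressure and the angle}

\begin{lema}\label{system}
Let $\psi\in C^2$ solve $\J[\psi]=F(\psi)$ in a region where $\nabla\psi\neq0$. Let $H'=F$ and $P=H(\psi)-q^2/2$, and let $\theta$ be an angle of $\nabla\psi$. Then
\begin{align}
b\cdot\nabla b+\nabla P&=\rho^{-1}(II')(\psi)\,W,\label{mom}\\
\nabla^\perp P&=q^2\nabla\theta+E,\qquad E:=\rho^{-1}(II')(\psi)\,b-(b\cdot\nabla\log\rho)\,W .\label{CR}
\end{align}
In particular $\dv(q^2\nabla\theta+E)=0$ and $|E|\le C(q+q^2)$. If $\psi=h_-$ on $\Gamma_-$, then on $\Gamma_-$
\begin{equation}\label{wall}
\rho|f|\,F(h_-)=\partial_\tau\Big(P+\frac{q^2}2\Big)=\partial_\tau\frac{q^2}{2}-(q^2\nabla\theta+E)\cdot n .
\end{equation}
\end{lema}

\begin{proof}
We have $b\cdot\nabla b=\nabla(q^2/2)+(\curl b)\,b^\perp$, with $b^\perp=-W$ and $\curl b=\dv W=\rho F(\psi)-\rho^{-1}(II')(\psi)$. This gives \eqref{mom}. From $q^2\nabla\theta=b_1\nabla b_2-b_2\nabla b_1$ one obtains $b\cdot\nabla b-(\dv b)\,b=q^2\nabla^\perp\theta$. Since $\dv b=-b\cdot\nabla\log\rho$, \eqref{CR} follows. Formula \eqref{wall} uses $\partial_\tau\psi=\rho|f|$ and $\partial_\tau P=-\nabla^\perp P\cdot n$.
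\end{proof}

\begin{lema}\label{reg}
Suppose that, near $\Gamma_-$, $\psi\in W^{2,m}$ solves $\J[\psi]=F(\psi)$ with $F\in C^{0,\alpha}(\T)$, and that $\psi$ satisfies \eqref{bc} on $\Gamma_-$. Then $F\in C^{k-1,\alpha}(\T)$.
\end{lema}

\begin{proof}
Assume $F\in C^{j-1,\alpha}$ with $1\le j<k$. Near $\Gamma_-$ we have $\psi\in C^{j+1,\alpha}$, $q>0$ and $q,E\in C^{j,\alpha}$. On $\Gamma_-$ the functions $\theta$ and $q$ are given by the data and belong to $C^{k,\alpha}$. Schauder theory for $\dv(q^2\nabla\theta+E)=0$ gives $\theta\in C^{j+1,\alpha}$ up to $\Gamma_-$. Then $F\in C^{j,\alpha}$ by \eqref{wall}.
\end{proof}

\subsection{Tools from the literature}

We use the standard $W^{2,m}$ and Schauder estimates \cite{GT}. These include the local $C^{1,\alpha}$ estimates for equations in divergence form with $C^{0,\alpha}$ coefficients, under Dirichlet \cite[Section 8.11]{GT} or conormal \cite{Li} boundary conditions. We also use the Morse--Sard theorem of De Pascale \cite{DP}: the critical values of a $W^{2,m}_{\rm loc}$ function of two variables, $m>2$, form a null set.

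The last tool is a special case of a known property of the degree under circle actions \cite{IMV}.

\begin{lema}\label{degree}
Let $\T$ act on a Banach space $V$ by a strongly continuous group of linear isometries. Let $\K$ be a compact equivariant map from a closed ball $\overline{\mathcal B}$ centred at $0$ into $V$, without fixed points on $\partial\mathcal B$. If $\K$ vanishes on the invariant vectors, then $\deg(\mathrm{Id}-\K,\mathcal B,0)=1$.
\end{lema}

We recall the reason. Averaging a Schauder approximation reduces the claim to a finite dimensional invariant subspace, and a cutoff makes the map vanish near the invariant vectors. For every large prime $N$, the subgroup of order $N$ acts freely off these vectors. After a small equivariant perturbation, the fixed points other than $0$ are nondegenerate and form orbits of $N$ points with equal indices. So the degree is congruent to $1$ modulo every large prime.

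\section{The a priori estimate}\label{s:apriori}

In this section we prove Theorem \ref{apriori}. The constants $C,c>0$ depend only on the quantities listed there. Let $(\psi,F)$ be an island-free solution, and let $\theta=\theta_0+\sigma$ be given by Lemma \ref{angle}. Let $H$ be the periodic primitive of $F$ with $\min H=0$. Put
\[
P=H(\psi)-\frac{q^2}2\in W^{1,m}(\Omega),\qquad M=1+\max H+\max_{\Gamma_-}(f^2+g^2).
\]
Then $P\le M$ in $\Omega$, $P\ge-M$ on $\Gamma_-$, and
\begin{equation}\label{qM}
q^2\le6M\quad\text{on }\{P\ge-2M\}.
\end{equation}
By Lemma \ref{reg}, $P$ and $\theta$ are of class $C^2$ off $Z$, up to the boundary. Equation \eqref{mom} holds almost everywhere in $\Omega$, because all its terms vanish almost everywhere on $Z$.

By the Morse--Sard theorem, applied in $\Omega$ and on $\Gamma_+$, the set $\psi(Z)$ is null. Hence the compact set $P(Z)=H(\psi(Z))$ is null, and $\nabla P=0$ almost everywhere on $P^{-1}(P(Z))$. We set $|\nabla P|/q=0$ on $Z$.

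We call $\chi$ \emph{admissible} if it is smooth, $0\le\chi\le1$, and it has compact support in $(-2M,\infty)\setminus P(Z)$. The field $\chi(P)\nabla^\perp P$ is then divergence free and vanishes near $Z$. It can therefore be tested against functions that are defined only off $Z$. Afterwards we let $\chi$ increase to $1$ on an open interval minus $P(Z)$.

Near $\Gamma_-$ we use the normal coordinates given by arc length along $\Gamma_-$ and the distance $d$ to $\Gamma_-$. They are valid in a collar $\mathcal C_{4\delta_0}$, where $\mathcal C_\delta=\{d\le\delta\}$ and $\delta_0$ is a constant. Discs and rectangles are understood in these coordinates.

\subsection{Energy estimate and continuity of the pressure}

\begin{lema}\label{energy}
$\displaystyle\int_{\mathcal C_{2\delta_0}\cap\{P>-2M\}}q^{-2}|\nabla P|^2\le CM$.
\end{lema}

\begin{proof}
On $\Gamma_-$ the function $\sigma$ is determined by the data. Extend it to a function $\sigma_*$ supported in $\mathcal C_{3\delta_0}$ with $|\nabla\sigma_*|\le C$, and put $\phi=\sigma-\sigma_*$. Then $\phi=0$ on $\Gamma_-$ and $|\phi|<\pi$ on $\Gamma_+\setminus Z$. By \eqref{CR} and \eqref{qM},
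\[
\nabla^\perp P=q^2\nabla\phi+q\,e,\qquad e=q\nabla(\theta_0+\sigma_*)+E/q,\qquad \int_{\{P>-2M\}\setminus Z}|e|^2\le CM .
\]
Let $\eta$ be a cutoff equal to $1$ on $\mathcal C_{2\delta_0}$ and supported in $\mathcal C_{3\delta_0}$, and let $T$ be the truncation at $\pm\pi$. The function $\zeta=\phi-(1-\eta^2)T(\phi)$ vanishes on $\partial\Omega\setminus Z$, and
\[
\nabla\zeta=w\nabla\phi+2\eta T(\phi)\nabla\eta,\qquad w=\eta^2+(1-\eta^2)\mathbf 1_{\{|\phi|>\pi\}}\in[\eta^2,1].
\]
For admissible $\chi$ we have $\int\chi(P)\nabla^\perp P\cdot\nabla\zeta=0$. Hence
\[
\int\chi(P)\,w\,q^2|\nabla\phi|^2\le\int\chi(P)\Big(w|e|\,q|\nabla\phi|+C\sqrt M\,\eta\,\big(q|\nabla\phi|+|e|\big)\Big).
\]
By Young's inequality the left hand side is at most $CM$. Since $|\nabla P|/q\le q|\nabla\phi|+|e|$, the lemma follows.
\end{proof}

\begin{lema}\label{modulus}
There are a constant $\delta_1>0$ and a nondecreasing function $\omega$ with $\omega(0^+)=0$, depending only on the quantities in Theorem \ref{apriori}, such that in $\mathcal C_{\delta_1}$
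\[
P>-2M,\qquad |P(x)-P(x')|\le M\,\omega(\operatorname{dist}(x,x')).
\]
\end{lema}

\begin{proof}
Let $\widehat P=\max\{P,-2M\}$. By Lemma \ref{energy} and \eqref{qM}, $\|\nabla\widehat P\|_{L^2(\mathcal C_{2\delta_0})}\le CM$. Fix $x_0\in\mathcal C_{\delta_0}$ and a small $r>0$. Integrating over the circles centred at $x_0$, we find a radius $r'\in(r,\sqrt r)$ with the following property. Let $U$ be the part of the disc of radius $r'$ that lies in $\overline\Omega$, and let $t_-\le t_+$ be the extreme values of $\widehat P$ on the circular part of $\partial U$. Then
\[
t_+-t_-\le CM|\log r|^{-1/2}.
\]

For $t>t_+$, let $v=(\widehat P-t)_+$ in $U$ and $v=0$ elsewhere, and let $a(t)=|\{v>0\}|$. Take an admissible $\chi$ supported in $(t,\infty)$, and let $\mathcal X$ be its primitive vanishing at $t$. Then $|\mathcal X(P)|\le v$ in $U$. The divergence theorem, followed by an integration by parts along $\Gamma_-$, gives
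\[
\int_U\chi(P)\nabla^\perp P\cdot\nabla\theta=\int_{\Gamma_-\cap\partial U}\mathcal X(P)\,\partial_\tau\theta\le C\int_{\Gamma_-}v\le C\|\nabla v\|_{L^1}.
\]
We insert $\nabla\theta=q^{-2}(\nabla^\perp P-E)$ and use $q^{-2}|E|\le C(1+1/q)$. Young's inequality yields
\[
\int q^{-2}|\nabla v|^2\le C\big(a+\|\nabla v\|_{L^1}\big).
\]
By \eqref{qM} and the Cauchy--Schwarz inequality, $\|\nabla v\|_{L^1}^2\le CMa\,(a+\|\nabla v\|_{L^1})$. Thus $\|\nabla v\|_{L^1}\le CMa$, and the Sobolev inequality gives
\[
Y(t):=\int v\le a^{1/2}\|v\|_{L^2}\le CMa^{3/2}.
\]
Since $Y'=-a$ almost everywhere, $Y^{1/3}$ decreases at a rate at least $cM^{-2/3}$ while it is positive. Initially $Y\le CM|U|^{3/2}$. So $Y$ vanishes for $t\ge t_++CM|U|^{1/2}$.

The same argument applies to $v=(t-\widehat P)_+$ for $-2M<t<t_-$, with $\chi$ supported in $(-2M,t)$. Altogether, the oscillation of $\widehat P$ in $U$ is at most $CM(|\log r|^{-1/2}+\sqrt r)$. As $P\ge-M$ on $\Gamma_-$, it follows that $\widehat P=P>-2M$ in a collar of constant width.
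\end{proof}

\subsection{The balance of torques}

\begin{lema}\label{torque}
$M\le C$.
\end{lema}

\begin{proof}
We may assume that $M\ge4(1+\max_{\Gamma_-}q^2)$. Since $\psi$ takes all values on $\Gamma_-$, there are points of $\Gamma_-$ with $P\le0$ and points with $P\ge M/2$.

\emph{Step 1: level curves leaving the boundary.} Going from one such point to the other in short steps, we find a short arc of $\Gamma_-$ whose endpoints satisfy $P(x_2)\ge\max\{P(x_1),0\}+3c_1M$, where $c_1$ is a constant. Fix $\delta\le\delta_1$ with $\omega(\delta)<c_1$. One more smallness condition on $\delta$, independent of $M$, is imposed in Step 3.

Let $Q$ be the rectangle of height $\delta$ over this arc. There is an interval $\mathcal I\subset(0,M)$ of length $c_1M$ such that, for $t\in\mathcal I$, we have $P<t$ on one vertical side of $Q$ and $P>t$ on the other. Almost every $t\in\mathcal I$ lies outside $P(Z)$ and is a regular value of $P$ and of its restrictions to the horizontal sides. For such $t$, the set $\{P=t\}\cap Q$ is a compact one dimensional manifold with an odd number of endpoints on $\Gamma_-$. It therefore contains an arc $\gamma_t$ joining $\Gamma_-$ to $\{d=\delta\}$.

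By \eqref{CR}, $q|\nabla\theta|\le|\nabla P|/q+C\sqrt M$ in $Q\setminus Z$. The coarea formula and Lemma \ref{energy} give
\[
\int_{\mathcal I}\int_{\gamma_t}(1+|\nabla\theta|)\,ds\,dt\le\int_{Q\setminus Z}|\nabla P|(1+|\nabla\theta|)\le CM .
\]
Hence there is a set of levels $t\in\mathcal I$, of measure at least $c_1M/2$, for which
\begin{equation}\label{good}
\int_{\gamma_t}(1+|\nabla\theta|)\,ds\le C .
\end{equation}

\emph{Step 2: a thin gap.} Let $N$ be a large integer. From now on constants may depend on $\delta$, but not on $N$. Among the levels satisfying \eqref{good} we can choose $CN$ with mutual distances at least $cM/N$. By the pigeonhole principle, $N+1$ of the corresponding curves start in one arc of $\Gamma_-$ of length $\delta/2$.

Let $U$ be the half disc of radius $\delta$ centred at the midpoint of that arc. We identify it with its image under $z$, and we stop each of the $N+1$ curves when it first reaches the semicircle. The stopped curves are disjoint, and they enclose $N$ gaps in $U$. One of these gaps, $G$, has area at most $C/N$, and its sides on $\Gamma_-$ and on the semicircle have length at most $C/N$. Let $\gamma_1,\gamma_2$ be its other two sides and $t_1,t_2$ their levels.

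Every point of $G$ lies within $CN^{-1/2}$ of $\gamma_1\cup\gamma_2$, and these two curves start within $C/N$ of each other. By Lemma \ref{modulus},
\begin{equation}\label{gap}
|t_2-t_1|\ge cM/N,\qquad |P-t_1|\le M\omega_N\ \text{ in }\overline G,\qquad \omega_N:=2\omega(CN^{-1/2}).
\end{equation}

\emph{Step 3: the torque on the gap.} Let $z_0$ be the endpoint of $\gamma_1$ on the semicircle, and let $X=(z-z_0)^\perp$. Since $\dv(\rho b)=0$ and $\nabla X$ is antisymmetric, \eqref{mom} implies
\begin{equation}\label{balance}
\int_{\partial G}\rho\,\big[(b\cdot X)(b\cdot\nu)+(P-t_1)X\cdot\nu\big]\,ds=\int_G\big[(II')(\psi)\,W\cdot X+(P-t_1)X\cdot\nabla\rho\big],
\end{equation}
where $\nu$ is the outer normal of $G$. The right hand side is at most $C\sqrt M+CM\omega_N/N$ in absolute value. On $\Gamma_-$ we have $q\le C$, so that side contributes at most $C+CM\omega_N/N$. On the circular side $|X|\le C/N$, so it contributes at most $CM/N^2$.

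Next we estimate the momentum flux across $\gamma_i$. On this curve $H(\psi)=t_i+q^2/2>0$. Thus $\psi$ omits the zeros of the periodic function $H$, and its oscillation on $\gamma_i$ is less than $1$. Let $S$ be a primitive of $\sqrt{2(H-t_i)_+}$ such that $S(\psi)$ vanishes at one end of $\gamma_i$. Along $\gamma_i$ we then have $|S(\psi)|\le\sqrt{2M}$ and $q\,d\psi=d(S(\psi))$. Also $\rho\,b\cdot\nu\,ds=\pm d\psi$. Integrating by parts and using \eqref{good}, we obtain
\[
\Big|\int_{\gamma_i}\rho(b\cdot X)(b\cdot\nu)\,ds\Big|=\Big|\int_{\gamma_i}\Big(\frac bq\cdot X\Big)\,d(S(\psi))\Big|\le C\sqrt M .
\]

The only remaining term in \eqref{balance} is $(t_2-t_1)\int_{\gamma_2}\rho X\cdot\nu\,ds$. Along $\gamma_2$ we have $X\cdot\nu\,ds=\pm d(|z-z_0|^2/2)$. One endpoint of $\gamma_2$ is within $C/N$ of $z_0$, and the other is at distance at least $\delta/2$. Therefore
\[
\Big|\int_{\gamma_2}X\cdot\nu\,ds\Big|\ge\frac{\delta^2}8-\frac C{N^2}.
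\]
The field $(\rho-\rho(z_0))X$ is $O(\delta^2)$ in $U$ and its divergence is $O(\delta)$, with constants independent of $\delta$. By the divergence theorem on the part of $U$ on one side of $\gamma_2$, its flux through $\gamma_2$ is $O(\delta^3)$. So if $\delta$ was fixed small enough and $N$ is large, then $|\int_{\gamma_2}\rho X\cdot\nu\,ds|\ge c$.

Combining these bounds with \eqref{gap} and \eqref{balance}, we arrive at
\[
c\,\frac MN\le C\sqrt M+C\,\frac MN\Big(\omega_N+\frac1N\Big).
\]
We fix $N$ so large that the last term can be absorbed, and conclude that $M\le CN^2$.
\end{proof}

\subsection{The bound on the current}

\begin{proof}[Proof of Theorem \ref{apriori}]
We now know that $q\le C$ in $\mathcal C_{\delta_1}$ and that $P$ has modulus of continuity $C\omega$ there. Let $\lambda=\max\{\|F\|_\infty,1/\delta_1\}$. Then $|\Delta\psi|\le C\lambda$ almost everywhere in this collar, since $\nabla^2\psi=0$ almost everywhere on $Z$.

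Fix $x_0\in\Gamma_-$ and dilate the half disc of radius $1/\lambda$ around $x_0$ by the factor $\lambda$. In the new variables, $\lambda(\psi-\psi(x_0))$ is bounded, has bounded Laplacian, and has boundary values bounded in $C^2$. It is therefore bounded in $C^{1,\alpha}$ on a smaller half disc. As $q(x_0)\ge c$, there is a dilated half disc of constant radius on which $q\ge c/2$, and on which $q$ and $E$ are bounded in $C^{0,\alpha}$. By \eqref{CR}, in the original variables,
\[
\dv\big(q^{-2}(\nabla P+E^\perp)\big)=0,\qquad q^{-2}(\nabla P+E^\perp)\cdot n=\partial_\tau\theta\quad\text{on }\Gamma_- ,
\]
and $\partial_\tau\theta$ is given by the data. We apply the $C^{1,\alpha}$ estimate for this conormal problem to $P-P(x_0)$ in the dilated variables. Scaling back, we get
\begin{equation}\label{final}
\|\nabla P\|_{L^\infty}+\lambda^{-\alpha}[\nabla P]_{C^{0,\alpha}}\le C\lambda\,\omega(1/\lambda)+C
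\end{equation}
on the half disc of radius $c/\lambda$ around $x_0$. The first equality in \eqref{wall} gives $\|F\|_\infty\le C\lambda\,\omega(1/\lambda)+C$. Since $\omega(0^+)=0$, it follows that $\lambda\le C$. Now \eqref{final} and \eqref{wall} also bound the H\"older seminorm of $F$.
\end{proof}

\section{The fixed point argument}\label{s:fixed}

\subsection{The homotopy and the operator}

A compact Riemannian annulus is conformally equivalent to a straight cylinder, smoothly up to the boundary. We may thus assume that the metric is $e^{2u}|dy|^2$. Flatness means that $u$ is harmonic. For $s\in[0,1]$ we consider the flat metric $e^{2su}|dy|^2$ and the data
\[
\rho^s,\qquad sI,\qquad sg,\qquad (1-s)y_1+sh_\pm
\]
in place of $\rho,I,g,h_\pm$. The function $f$ is recovered from $\partial_\tau h_\pm=-\rho f$. These data satisfy \eqref{data}, and Theorem \ref{apriori} holds for all $s$ with one constant $C_*$. We omit $s$ from the notation when possible.

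Let $V=\{v\in W^{2,m}(\Omega):v=0\text{ on }\Gamma_-\}$, and let $\mathcal B$ be its ball of radius $R$, to be fixed below. To $v\in\overline{\mathcal B}$ we associate $\psi=h_-+v$. Since $V\subset C^{1,\alpha}$, there is a collar $\mathcal C=\{y_2\le\ell_R\}$ in which $\partial_1\psi\ge c>0$ for all $v\in\overline{\mathcal B}$ and all $s$. In $\mathcal C$ we define $\sigma=\arctan(\partial_2\psi/\partial_1\psi)$, and we define $q$ and $E$ as before. On $\Gamma_-$,
\begin{equation}\label{sig}
\partial_n\psi=-\rho|f|\tan\sigma,\qquad q^2=f^2/\cos^2\sigma .
\end{equation}
The values required by \eqref{bc} are $\sigma_*=-\arctan(g/|f|)$ and $q_*^2=f^2+g^2$.

Let $\hat\sigma\in H^1(\mathcal C)$ solve
\[
\dv\big(q^2\nabla(\theta_0+\hat\sigma)+E\big)=0,\qquad \hat\sigma=\sigma_*\ \text{ on }\Gamma_-,\qquad \hat\sigma=\sigma\ \text{ on }\{y_2=\ell_R\}.
\]
The coefficients are bounded in $C^{0,\alpha}$, so $\hat\sigma$ is bounded in $C^{1,\alpha}$ near $\Gamma_-$. Guided by \eqref{wall}, we define $F=F[v]\in C^{0,\alpha}(\T)$ by
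\begin{equation}\label{defF}
\rho|f|\,F(h_-)=\partial_\tau\frac{q_*^2}2-\big(q^2\nabla(\theta_0+\hat\sigma)+E\big)\cdot n+\mu\rho|f|\qquad\text{on }\Gamma_- ,
\end{equation}
where the constant $\mu$ is chosen so that $F$ has mean zero. The map $(s,v)\mapsto F$ is bounded into $C^{0,\alpha}$. It is continuous into $C^0$, because $\hat\sigma$ depends continuously on $(s,v)$ in $H^1$ and is bounded in $C^{1,\alpha}$ near $\Gamma_-$.

With $\Lambda$ as in \eqref{pen} and $D^\pm=D^\pm[\psi]$, let the flux function $\tilde\psi$ solve the linear problem
\[
\left\{\begin{array}{l}
\rho^{-1}\dv(\rho^{-1}\nabla\tilde\psi)=F(\psi)-\rho^{-2}(II')(\psi)-\Lambda\beta(D^+/\eps)+\Lambda\beta(D^-/\eps),\\[2pt]
\tilde\psi=h_-\text{ on }\Gamma_-,\qquad \tilde\psi=h_++c_+\text{ on }\Gamma_+,\qquad \int_{\Gamma_-}(\partial_n\tilde\psi-\rho g)=0 .
\end{array}\right.
\]
By Hopf's lemma, the last condition determines the constant $c_+$. We put $\K^\eps_s(v)=\tilde\psi-h_-$. By Lemma \ref{depth}, the right hand side is bounded in $C^{0,\alpha}$ for fixed $\eps$, and it is continuous into $C^0$. Hence $(s,v)\mapsto\K^\eps_s(v)$ is continuous into $V$, with range bounded in $C^{2,\alpha}$. It is therefore a compact homotopy. Moreover
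\begin{equation}\label{C0}
\|\K_s^\eps(v)\|_V\le C_0(1+\|F[v]\|_\infty),
\end{equation}
with $C_0$ independent of $R$, $\eps$ and $s$. We fix $R>C_0(1+C_*)$.

\subsection{Properties of the fixed points}

\begin{lema}\label{fixedbc}
If $v=\K^\eps_s(v)$, then $\psi$ solves \eqref{pen} and \eqref{bc}.
\end{lema}

\begin{proof}
Only the condition $\partial_n\psi=\rho g$ needs proof. We have $\psi\in C^{2,\alpha}$, and $D^\pm=0$ in $\mathcal C$ by Lemma \ref{depth}(b). So Lemma \ref{system} applies in $\mathcal C$. The difference $\phi=\hat\sigma-\sigma$ solves $\dv(q^2\nabla\phi)=0$ and vanishes on $\{y_2=\ell_R\}$. By \eqref{sig}, $(q_*^2-q^2)/2=a\phi$ on $\Gamma_-$ for some $a\in C^1(\Gamma_-)$. Subtracting \eqref{wall} from \eqref{defF} gives
\[
q^2\partial_n\phi=\partial_\tau(a\phi)+\mu\rho|f|\qquad\text{on }\Gamma_- .
\]
Suppose that $\mu\le0$. As in the proof of \cite[Theorem 8.1]{GT}, we test with $\phi_+/(\phi_++\kappa)$, where $\kappa>0$. Put $w=\log(1+\phi_+/\kappa)$ and $L(x)=\int_0^x t(t+\kappa)^{-2}dt$, so that $0\le L(\phi_+)\le w$. Then
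\[
\int_{\mathcal C}q^2|\nabla w|^2\le-\int_{\Gamma_-}a\,\partial_\tau L(\phi_+)=\int_{\Gamma_-}L(\phi_+)\,\partial_\tau a\le C\int_{\Gamma_-}w\le C\|\nabla w\|_{L^2(\mathcal C)} .
\]
Thus $\int_{\Gamma_-}w$ stays bounded as $\kappa\to0$, which forces $\phi\le0$ on $\Gamma_-$. If $\mu\ge0$ we obtain $\phi\ge0$ in the same way. In either case, \eqref{sig} shows that $\partial_n\psi-\rho g$ does not change sign on $\Gamma_-$. Its integral is zero, so it vanishes.
\end{proof}

\begin{lema}\label{shallow}
Every fixed point of $\K^\eps_s$ satisfies $D^\pm\le\eps$.
\end{lema}

\begin{proof}
Let $D_0=\max\{\max D^+,\max D^-\}$ and suppose that $D_0>\eps$. We treat the case $D_0=D^+(y)$; the other one is symmetric. Since $D^\pm=0$ on the boundary, $y$ is an interior point. By Lemma \ref{depth}(c) it is a local minimum of $\psi$. So $\dv(\rho^{-1}\nabla\psi)\ge0$ at $y$, and \eqref{pen} together with the choice of $\Lambda$ forces $D^-(y)>0$.

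Put $t=\psi(y)$ and follow a segment from $y$ to the boundary. As long as $\psi<t+D_0$, we have $\psi^\uparrow=t+D_0$ by Lemma \ref{depth}(c), and hence $\psi\ge t$ because $D^+\le D_0$. Since $D^+=0$ on the boundary, there is a first point $y'$ with $\psi(y')=t+D_0$. Between $y$ and $y'$ we have $\psi\ge t>\psi^\downarrow(y)$. Therefore $\psi^\downarrow(y')=\psi^\downarrow(y)<t$. This gives $D^-(y')>D_0$, a contradiction.
\end{proof}

\begin{lema}\label{limit}
Let $v_j\in\overline{\mathcal B}$ be fixed points of $\K^{\eps_j}_{s_j}$, with $\eps_j\to0$ and $s_j\to s$. A subsequence of $(\psi_j,F[v_j])$ converges in $C^1\times C^0$ to an island-free solution for the parameter $s$.
\end{lema}

\begin{proof}
The bounds in $W^{2,m}\times C^{0,\alpha}$ give a limit $(\psi,F)$ in these spaces. It satisfies \eqref{bc}, and it has no islands by Lemmas \ref{shallow} and \ref{depth}(a).

Let $y$ be an interior point with $\nabla\psi(y)\ne0$. There is $c>0$ such that, for large $j$ and all $y'$ near $y$, the function $\psi_j$ decreases monotonically by at least $c$ along a segment starting at $y'$. If $D^+[\psi_j](y')>0$, then $\psi_j^\uparrow$ is constant on this segment. Then $D^+[\psi_j]\ge c>\eps_j$ at its other end, which contradicts Lemma \ref{shallow}. The same reasoning applies to $D^-$. So $\J[\psi_j]=F[v_j](\psi_j)$ in a fixed neighbourhood of $y$, and this equation passes to the limit.
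\end{proof}

\subsection{Computation of the degree}

\begin{proof}[Proof of Theorem \ref{exist}]
There is $\eps_0>0$ such that $\K^\eps_s$ has no fixed point on $\partial\mathcal B$ for $\eps<\eps_0$ and $s\in[0,1]$. Otherwise Lemma \ref{limit} and \eqref{C0} would give an island-free solution with $R\le C_0(1+\|F\|_\infty)$. This contradicts Theorem \ref{apriori} and the choice of $R$. The Leray--Schauder degree of $\mathrm{Id}-\K^\eps_s$ on $\mathcal B$ is therefore independent of $s$.

For $s=0$ the metric is $|dy|^2$, and $\rho=1$, $I=0$, $g=0$, $h_\pm=y_1$. Replacing $v$ by $v(y_1+a,y_2)$ replaces $F[v]$ by $F[v](\cdot+a)$. Hence $\K^\eps_0$ commutes with these translations. If $v$ depends only on $y_2$, then $F[v]$ is constant and so equals zero. Also $D^\pm=0$ by Lemma \ref{depth}(b). Thus $\tilde\psi=y_1$ and $\K^\eps_0(v)=0$. By Lemma \ref{degree} the degree equals $1$.

Consequently $\K^\eps_1$ has a fixed point in $\mathcal B$. By Lemmas \ref{fixedbc} and \ref{shallow}, $\psi$ satisfies \eqref{pen}, \eqref{bc} and $D^\pm\le\eps$. The bounds on $\psi$ and $\J[\psi]$ hold because $v\in\mathcal B$, and $F[v]$ is bounded on $\mathcal B$ independently of $\eps$.

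By Lemma \ref{reg}, $F\in C^{k-1,\alpha}$. Near a point where $D^\pm=0$, the function $\beta(D^\pm/\eps)$ vanishes identically. Near any other point, it is a smooth function of $\psi$ by Lemma \ref{depth}(c). Schauder theory now gives $\psi\in C^{k+1,\alpha}$. If the data are smooth, this holds for every $k$. Let $H'=F$, and let $\beta_1$ be the primitive of $\beta$ with $\beta_1(0)=0$. The function
\[
p=-H(\psi)-\eps\Lambda\,\beta_1(D^+/\eps)-\eps\Lambda\,\beta_1(D^-/\eps)
\]
is periodic and belongs to $C^{k,\alpha}(\overline\Omega)$. Since $\nabla D^\pm=\mp\nabla\psi$ on $\{D^\pm>0\}$, it satisfies \eqref{eq}. Finally, Lemma \ref{limit} with $s_j=1$ gives an island-free solution.
\end{proof}

\section{The two dimensional case}\label{s:2D}

\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{T1}]
The equations are invariant under $(B,p)\mapsto(\kappa B,\kappa^2p)$, so we may assume $\int_{\Gamma_-}f=-1$. We apply Theorem \ref{exist} with $\rho=1$, $I=0$ and the scalar datum $g\cdot\tau$. The field $B=\nabla^\perp\psi$ is single valued and divergence free, and it satisfies the boundary conditions. Moreover $(\nabla\times B)\times B=-\Delta\psi\,\nabla\psi=\nabla p$.
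\end{proof}

\subsection{A domain in which islands are unavoidable}

\begin{proof}[Proof of Theorem \ref{T3}]
We use polar coordinates $(r,\vartheta)$. Two large integers $\nu,N$ and a small number $w>0$ will be chosen in this order. Let $\Omega=\{1<r<\mathsf r(\vartheta)\}$, where $\mathsf r$ is smooth and $2\pi/N$-periodic, with
\[
2\le\mathsf r\le200,\qquad \mathsf r=200\ \text{ for }|\vartheta|\le w,\qquad \mathsf r=2\ \text{ for }2w\le|\vartheta|\le\pi/N .
\]
This is an annulus with $N$ thin teeth. On $\Gamma_-=\{r=1\}$ we take $f=-1/(2\pi)$ and the scalar datum $g=\cos\nu\vartheta$. On $\Gamma_+$ we take a smooth, $2\pi/N$-periodic $f>0$ with total flux $1$ and flux at most $w^3$ through $\{|\vartheta|\le2w\}$.

We use $y_1=-\vartheta/(2\pi)$, and a coordinate $y_2$ that increases along rays, equals $r-1$ for $r\le3/2$, and equals $1$ on $\Gamma_+$. Then $|\nabla\theta_0|=1/r$. So the constant $C_*$ of Theorem \ref{apriori} depends on $\nu$, but not on $N$ or $w$.

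Suppose that $(B,p)$ is a $C^2$ solution whose flux function $\psi$ has no islands. A regular level set of $\psi$ contains no closed curve and meets each boundary line once. It is thus a single arc starting on $\Gamma_-$, and $p$ is constant along it. Define the periodic function $H$ by $H(h_-)=-p$ on $\Gamma_-$, and put $F=H'$. Then $p=-H(\psi)$ on the regular level sets, and by density on $\Omega\setminus Z$. Hence $(\psi,F)$ is an island-free solution. Put $\lambda=\|F\|_\infty$. The continuous function $\Delta\psi$ equals $F(\psi)$ on the closure of $\Omega\setminus Z$ and vanishes elsewhere.

\emph{Step 1: the current is not small.} The function $v=\psi-y_1$ vanishes on $\Gamma_-$. It satisfies $|\Delta v|\le\lambda$ in $\Omega$ and $|v-c_+|\le1$ on $\Gamma_+$, for some constant $c_+$. Let $\mathsf h$ be the harmonic function equal to $0$ on $\Gamma_-$ and to $1$ on $\Gamma_+$. The maximum principle gives $|v-c_+\mathsf h|\le C(1+\lambda)$ and $\mathsf h\ge\log r/\log200$. In this step $C$ is an absolute constant.

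Since $\int g=0$, the circular mean of $v$ has zero Cauchy data at $r=1$. It is therefore $O(\lambda)$ at $r=2$. It follows that $|c_+|+\|v\|_\infty\le C(1+\lambda)$. The boundary estimates near $\Gamma_-$ then give $\|g\|_{C^{0,1/2}}\le C(1+\lambda)$. We fix $\nu$ so large that this forces $\lambda\ge1$.

Next we fix $N$ with $C_*N^{-\alpha}\le1/4$. The values of $\psi$ at the tips of the teeth are spaced by $1/N$. So one of them, $t_0$, satisfies $|F(t_0)|\ge3\lambda/4$. After a rotation, the corresponding tooth lies along the positive $x_1$ axis.

\emph{Step 2: the tooth contains an island.} Let $U=\Omega\cap\{|\vartheta|<2w,\ x_1>3\}$ and $\zeta=\psi-t_0$. Then $|\zeta|\le w^3$ on $\partial U\cap\Gamma_+$, and $|\zeta|\le C_1$ in $U$ with $C_1$ independent of $w$. In $U\cap\{x_1<5\}$ we have $|x_2|<15w$. On this set the maximum principle gives
\[
|\zeta|\le w^3+\frac\lambda2\big((15w)^2-x_2^2\big)+2C_1\frac{\cosh\big((x_1-4)/(15w)\big)}{\cosh\big(1/(15w)\big)}\cos\frac{x_2}{15w}.
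\]
For small $w$ we obtain $|\zeta|\le114\lambda w^2$ on $U\cap\{x_1=4\}$. Since there are no islands, the same bound holds in $U'=U\cap\{x_1>4\}$. As $\|F\|_{C^{0,\alpha}}\le C_*$, it follows for small $w$ that $F(\psi)$ has one sign in $U'$ and that $|F(\psi)|\ge\lambda/2$ there.

Consider the component of $U'$ that contains the disc of centre $(100,0)$ and radius $50w$. The function $\psi$ is not constant on it, because $f>0$ on $\Gamma_+$. By continuity of $\Delta\psi$, we have $\Delta\psi=F(\psi)$ on the whole component. The value of $\zeta$ at the centre of the disc then differs from its mean over the circle by at least
\[
\frac\lambda2\cdot\frac{(50w)^2}4>228\lambda w^2 .
\]
This contradicts $|\zeta|\le114\lambda w^2$. Hence every $C^2$ solution has an island. An island contains an interior local extremum of $\psi$, where $B=0$. This proves (1).

By (1), the smooth solutions given by Theorem \ref{exist} satisfy $0<\max(D^++D^-)\le2\eps$. The depths are determined by $B$, and $\eps$ is arbitrarily small. This proves (2).
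\end{proof}

\subsection{Potential fields with a nontrivial kernel}\label{s:kernel}

In \cite[Definition 2.2]{SV}, $A[B_0]j_0$ is the normal derivative on $\Gamma_-$ of the solution of $\Delta\varphi=j$ with $\varphi|_{\partial\Omega}=0$. Here $j$ extends $j_0$ and is constant along the lines of $B_0$.

Take $\Omega=\{1<r<e^L\}$, $\Gamma_-=\{r=1\}$ and the potential field $B_0=(e_r+\gamma e_\vartheta)/r$. Ilin and Morgulis \cite{IM} studied its stability as an Euler flow by similar computations. For $j_0=e^{i\vartheta}$ we have $j=e^{i(\vartheta-\gamma\log r)}$. By Green's formula, $A[B_0]j_0=0$ if and only if, with $\xi=2-i\gamma$,
\[
0=\int_0^Le^{\xi s}\sinh(L-s)\,ds=\frac{e^{\xi L}-(\cosh L+\xi\sinh L)}{\xi^2-1}.
\]
For large $L$, the two terms in the numerator have the same modulus for exactly one value $\gamma(L)>0$. This value is continuous in $L$ and tends to infinity. The argument of the first term is $-\gamma(L)L\to-\infty$, while that of the second stays in $(-\pi/2,0)$. So the two terms coincide for infinitely many $L$. For these annuli the theorem of \cite{SV} does not apply at $B_0$, although $B_0$ has no zeros and no current. Theorem \ref{T1} does apply.

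\section{The three dimensional case}\label{s:3D}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $(r,\varphi,x_3)$ be cylindrical coordinates, and let $\Omega\Subset\{r>0\}$ now denote the meridian section of the shell. We take $\rho=r$. By \eqref{signs} and scaling we may assume \eqref{data}. Write the tangential datum as $g_{\rm pol}\,\tau+g_\varphi e_\varphi$. Since $h_-'>0$, the relation $I(h_-)=rg_\varphi$ on $\Gamma_-$ defines a function $I\in C^{k,\alpha}(\T)$.

Let $(\psi,p)$ be given by Theorem \ref{exist} for the data $\rho,f,g_{\rm pol},I$, and put
\[
B=b+\frac{I(\psi)}r\,e_\varphi,\qquad b=\frac{\nabla^\perp\psi}r .
\]
This field is single valued and of class $C^{k,\alpha}$, and it satisfies the boundary conditions. It is divergence free because $\dv(rb)=0$ in the meridian plane. The toroidal component of $B\cdot\nabla B$ is $r^{-1}b\cdot\nabla I(\psi)=0$, and its poloidal part is $b\cdot\nabla b-r^{-3}I(\psi)^2e_r$. Therefore
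\[
(\nabla\times B)\times B=B\cdot\nabla B-\nabla\frac{|B|^2}2=-(\dv W)\,W-\frac{(II')(\psi)}{r^2}\nabla\psi=-\J[\psi]\nabla\psi=\nabla p .\qedhere
\]
\end{proof}

\end{document}
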